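\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}{Hypothesis}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\sD}{\mathsf D}
\newcommand{\sT}{\mathsf T}
\newcommand{\sO}{\mathsf O}
\newcommand{\sB}{\mathsf B}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{On the Smoluchowski--Kramers approximation of metastable transitions for nonlinear wave equations}
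\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the metastable transitions of a damped nonlinear wave equation with mass $\mu$, driven by space-time white noise at temperature $\e$, are reproduced by the equation with zero mass. For state-dependent friction we prove an Eyring--Kramers law that is uniform in $\mu\in[0,1]$ and includes the quasilinear limiting equation. Hence the two transition times have asymptotically the same law if and only if $\mu\to0$. For constant friction we find a sharp threshold for the pathwise approximation. When both equations are driven by the same noise, the ratio of their transition times tends to $1$ if $\mu\ll\sqrt\e$, and the two times are asymptotically independent if $\sqrt\e\ll\mu\ll1$.
\end{abstract}

\section{Introduction}

The subject of this article is the stochastic wave equation
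\begin{equation}\label{wave}
\left\{\begin{array}{l}
\mu\partial_t^2u_\mu=\partial_x^2u_\mu-\gamma(u_\mu)\partial_tu_\mu-V'(u_\mu)+\sqrt{2\e\gamma(u_\mu)}\,\partial_tw,\qquad x\in(0,L),\\[4pt]
u_\mu(t,0)=u_\mu(t,L)=0.
\end{array}\right.
\end{equation}
It describes a string of mass density $\mu$ in a potential $V$, in contact with a heat bath of temperature $\e$. The noise $\partial_tw$ is white in space and time, and its intensity is tied to the friction $\gamma$ by the fluctuation-dissipation relation. The model case is $V(u)=u^4/4-u^2/2$. If $g'=\gamma$, the Smoluchowski--Kramers approximation replaces \eqref{wave} by the quasilinear parabolic equation
\begin{equation}\label{heat}
\partial_tg(u)=\partial_x^2u-V'(u)+\sqrt{2\e\gamma(u)}\,\partial_tw .
\end{equation}

On bounded time intervals the approximation was justified in \cite{CF} for constant friction (see \cite{BrL} for rates), and in \cite{CX,CD} for variable friction and coloured noise. For such a noise, It\^o's formula turns \eqref{heat} into the equation with a noise-induced drift found in \cite{CX}. Long-time statistics at fixed noise are compared in \cite{CXie2,Ng}.

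One of the main uses of the approximation, however, is to compute the time $\tau_\mu$ that the system needs to pass from one potential well to another at low temperature. This time is exponentially large in $1/\e$. Cerrai and Salins \cite{CS1,CS2} compared the logarithmic asymptotics of exit times for constant friction, sending first $\e$ and then $\mu$ to zero. Cerrai and Xie \cite{CXie}, whose paper is our starting point, let the two parameters vanish together. For variable friction, coloured noise and $\e$ proportional to $\mu$, they proved a large deviation principle on bounded time intervals, with the action functional of the parabolic equation. These results identify exponents, but they do not say whether $\tau_\mu$ is close to the transition time $\tau_0$ of \eqref{heat}.

We answer this question in two senses. The first concerns laws. Theorem \ref{main1} shows that $\tau_\mu$ is asymptotically exponential and computes its mean up to a factor $1+o(1)$, uniformly in $\mu\in[0,1]$ and for variable friction. In particular $\E\tau_\mu/\E\tau_0\to1$ exactly when $\mu\to0$, however slowly. The second concerns trajectories. For constant friction and the same noise in both equations, Theorem \ref{main2} states that
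\[
\begin{array}{ll}
\tau_\mu/\tau_0\to1\ \text{ in probability},&\text{if }\mu\ll\sqrt\e,\\[3pt]
\tau_\mu\text{ and }\tau_0\text{ are asymptotically independent},&\text{if }\sqrt\e\ll\mu\ll1 .
\end{array}
\]
The scaling of \cite{CXie} falls in the first regime. In the second one, the parabolic equation gives the right statistics and carries no information on when the wave equation makes its transition. We do not know of an earlier result on this threshold, even for a single particle.

The form of the prefactor goes back to Kramers \cite{Kr} and Langer \cite{La}. For semilinear parabolic equations with additive noise it was established in \cite{BG,Bar,BDW}; see also \cite{BD}. For the finite-dimensional Langevin equation with fixed mass, the small eigenvalues were computed in \cite{HHS,BLM} and the mean transition time in \cite{LRS}. For wave equations, \cite{NV,BaL} compute the crossing frequency of transition state theory, and \cite{BaL} leaves open the dynamical correction in the damped case. Equation \eqref{wave} presents two further difficulties. The product $\gamma(u)\partial_tu$ is not classically defined, and the limit $\mu\to0$ is singular and quasilinear.

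We borrow several tools. The variable $g(u)+\mu\partial_tu$ comes from \cite{CX}. The modified norm in Section \ref{secmix} is that of \cite{DMS}, combined with Bochner's formula as in \cite{CLW}; see \cite{Bl} for hypocoercivity in overdamped limits. Error-function quasimodes are used in \cite{BLM,LRS}. The description of a rare fluctuation as a reversed relaxation goes back to \cite{OM}, and the escape from an unstable point is treated as in \cite{Bak}.

The main theorems start from local equilibrium in a well. In Appendix \ref{app} we extend Theorem \ref{main1} to deterministic initial data of finite energy, for forces of at most cubic growth. We do not treat the critical case $\mu\asymp\sqrt\e$ of Theorem \ref{main2}, nor its extension to variable friction.

\section{Notations and assumptions}

Let $H=L^2(0,L)$, with norm $\|\cdot\|$ and inner product $\ip{\cdot,\cdot}$, and let $w$ be a cylindrical Wiener process on $H$. We write $A=-\partial_x^2$ with Dirichlet conditions, $Ae_j=\alpha_je_j$, and $\pi_N$ for the projection onto $H_N=\mathrm{span}(e_1,\dots,e_N)$. The space $H^s$ has norm $\|u\|_s=\|A^{s/2}u\|$, and
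\[\cH=H\times H^{-1},\qquad \cH_1=H^1\times H .\]
The space of continuous functions vanishing at $0$ and $L$ is $C_0$, with norm $\|\cdot\|_\infty$. We recall that $L^1\subset H^{-1}$, and that multiplication by $f\in H$ has Hilbert--Schmidt norm at most $C\|f\|$ from $H$ to $H^{-1}$. Constants $c,C>0$ do not depend on $\e$, $\mu\in[0,1]$ or $N$.

\subsection{The coefficients $\gamma$ and $V$}

\begin{Hypothesis}\label{H1}
The function $\gamma$ is smooth, $\gamma'$ is bounded, and $0<\gamma_0\le\gamma\le\gamma_1$. We set $g(r)=\int_0^r\gamma(s)\,ds$.
\end{Hypothesis}

\begin{Hypothesis}\label{H2}
We have $V=V_0+V_1$, where $V_0,V_1$ are smooth, $V_0\ge0$ is convex, and $V_1',V_1''$ are bounded. For some $\theta\ge1$ we have $V_0''(r)\le C(1+|r|^{\theta-1})$. If $\theta>1$, then also $V_0(r)\ge c|r|^{\theta+1}-C$.
\end{Hypothesis}

We fix $\kappa_0>0$ with $V''\ge-\kappa_0$, and define
\[S(u)=\frac12\|u\|_1^2+\int_0^LV(u)\,dx,\qquad \sH(u,p)=S(u)+\frac12\|p\|^2,\qquad A_u=A+V''(u).\]
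Adding a constant to $V_1$, we assume that $\min S=0$.

\subsection{The energy landscape}

\begin{Hypothesis}\label{H3}
The operator $A_u$ is invertible at every critical point $u$ of $S$, and the set $\cM$ of local minima has at least two elements.
\end{Hypothesis}

The critical points form a compact set, so there are finitely many. The three hypotheses hold for $V(u)=u^4/4-u^2/2$ when $L>\pi$ and $L\notin\pi\mathbb N$; see \cite[Section 5.3]{He}.

Fix $a\in\cM$. Let $S_*>S(a)$ be the infimum, over paths in $H^1$ from $a$ to $\cM\setminus\{a\}$, of the maximum of $S$ along the path. The \emph{well} $W$ is the component of $\{S<S_*\}$ containing $a$. Let $\cZ$ be the set of critical points $z$ of index one with $S(z)=S_*$ such that, for small $t>0$, exactly one of $z\pm t\phi_z$ lies in $W$. Here $\phi_z$ is the normalized ground state of $A_z$, and we choose its sign so that $z+t\phi_z\in W$. At a critical point we set
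\[\mathfrak d(u)=\det(I+A^{-1}V''(u)).\]

For $b\in\cM$ we have $V''(u)\ge V''(b)-C|u-b|$ pointwise, and so $\ip{A_uy,y}\ge(c-C\|u-b\|)\|y\|_1^2$. We can therefore fix small balls $B_b=\{\|u-b\|<\varrho_0\}$, with disjoint closures, on which $S$ is uniformly convex.

\subsection{The Gibbs measure}

Let $\beta$ be the Brownian bridge, with covariance $A^{-1}$, and let $\xi$ be an independent white noise on $(0,L)$. The Gibbs measure $\nu$ is the law of $(u,p)=\sqrt\e(\beta,\xi)$ weighted by $Z_\e^{-1}\exp(-\e^{-1}\int V(u)\,dx)$. We define $\nu^N$ in the same way from $(\pi_N\beta,\pi_N\xi)$; then $\nu^N\to\nu=:\nu^\infty$ weakly on $C_0\times H^{-1}$. We set
\[\nu_b=\nu(\,\cdot\,|\,u\in B_b),\qquad m=\nu(u\in B_a).\]

By the theorems of Schilder and Varadhan, $\e\log Z_\e\to0$ and $\nu$ satisfies a large deviation principle on $C_0\times H^{-1}$ with good rate function $\sH$. In particular $\nu_b$ concentrates at $(b,0)$. The normalizing constants of the $\nu^N$ are at least $e^{-C/\e}$, so Fernique's theorem gives, for $N\le\infty$ and $\e\le1$,
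\begin{equation}\label{tail}
\int e^{c\Psi(u)/\e}\,d\nu^N\le e^{C/\e},\qquad\text{where}\quad\Psi(u)=\|u\|_{C^{1/4}}^2+\int_0^LV_0(u)\,dx .
\end{equation}
Thus all moments of $\Psi$ are bounded uniformly in $\e$ and $N$.

\section{The problem and the method}

With $\eta=g(u)+\mu\partial_tu$, equations \eqref{wave} and \eqref{heat} are the cases $\mu>0$ and $\mu=0$ of the system
\begin{equation}\label{sys}
\mu\partial_tu=\eta-g(u),\qquad d\eta=-(Au+V'(u))\,dt+\sqrt{2\e\gamma(u)}\,dw .
\end{equation}
A \emph{solution} is a progressively measurable pair $(u,\eta)$ such that $u\in L^{2\theta}_{\rm loc}([0,\infty)\times[0,L])$, the process $X=(\sqrt\mu\,u,\eta)$ is continuous in $\cH$, and \eqref{sys} holds against each $e_j$. In terms of $p=\sqrt\mu\,\partial_tu$,
\[X=\Theta_\mu(u,p):=\big(\sqrt\mu\,u,\ g(u)+\sqrt\mu\,p\big).\]
For every $\mu\ge0$, the value of $\Theta_\mu(u,p)$ determines $u$. We identify measures on $(u,p)$ with their images under $\Theta_\mu$. When $\mu=0$, the variable $p$ plays no role and $u(t)=g^{-1}(\eta(t))$ whenever $\eta(t)\in H$.

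For a small fixed $r>0$, the transition time is
\[\tau_\mu=\inf\big\{t\ge0:\ \|u_\mu(t)-b\|+\|\mu\partial_tu_\mu(t)\|_{-1}\le r\ \text{ for some }b\in\cM\setminus\{a\}\big\}.\]
For $z\in\cZ$, let $\la_z(\mu)$ be the unique $\la>0$ for which the lowest eigenvalue of $A_z+\la\gamma(z)+\mu\la^2$ is zero. This is the growth rate of the linearized equation at $z$. We set
\begin{equation}\label{rate}
k_\mu=\sum_{z\in\cZ}\frac{\la_z(\mu)}{2\pi}\sqrt{\frac{\mathfrak d(a)}{|\mathfrak d(z)|}}\ e^{-(S_*-S(a))/\e}.
\end{equation}

\begin{Theorem}\label{main1}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}, and let the initial law be $\nu_a$. There is $r_0>0$ such that, for all $r\le r_0$, $s\ge0$ and $n\in\mathbb N$,
\[\lim_{\e\to0}\ \sup_{\mu\in[0,1]}\Big(\big|\PP(k_\mu\tau_\mu>s)-e^{-s}\big|+\big|\E(k_\mu\tau_\mu)^n-n!\big|\Big)=0 .\]
\end{Theorem}

For the quartic potential with $\pi<L<2\pi$, we have $\cZ=\{0\}$ and $\mu\la^2+\gamma(0)\la=1-\pi^2/L^2$. In general $\la_z$ is continuous and strictly decreasing in $\mu$, which gives the following consequence.

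\begin{Corollary}
Let $\mu=\mu(\e)\in[0,1]$. Then $\E\tau_\mu/\E\tau_0\to1$ as $\e\to0$ if and only if $\mu(\e)\to0$.
\end{Corollary}

\begin{Theorem}\label{main2}
In the setting of Theorem \ref{main1}, assume that $\gamma\equiv1$ and $0<\mu=\mu(\e)\to0$. Let \eqref{wave} and \eqref{heat} have the same initial position and the same noise.
\begin{enumerate}
\item If $\mu/\sqrt\e\to0$, then $\tau_\mu/\tau_0\to1$ in probability.
\item If $\mu/\sqrt\e\to\infty$, then $(k_0\tau_\mu,k_0\tau_0)$ converges in law to a pair of independent exponential variables of mean one.
\end{enumerate}
\end{Theorem}

Theorem \ref{main1} rests on two estimates in $L^2(\nu)$. Section \ref{secmix} shows that the process relaxes inside each well in a time of order one. Section \ref{sech} constructs a function $h$, close to the indicator of the well, for which $h(X(t))$ is almost a martingale. In Section \ref{seckill} these estimates determine the leading eigenvalue of the killed process. In Section \ref{secpath} we use $h$ and time reversal to describe the parabolic solution before its transition, and we solve the wave equation along that path. The response of order $\mu$ cancels in the unstable direction, and this is why the threshold is $\sqrt\e$ rather than $\e$.

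To prove uniformity in $\mu$ it is enough to argue along sequences. From Section \ref{secmix} on, limits are taken along a sequence with $\e\to0$ and $\mu\to\mu_*\in[0,1]$. We write $\Theta=\Theta_{\mu_*}$ and $k=k_\mu$.

\section{Well-posedness of equation \eqref{sys}}

\begin{Proposition}\label{wp}
Assume Hypotheses \ref{H1} and \ref{H2}. For small $\e$ and all $\mu\in[0,1]$, pathwise uniqueness holds for \eqref{sys}, and there is a global solution for every initial law absolutely continuous with respect to $\nu$. These solutions form a Markov process with invariant measure $\nu$. The law of the stationary process is invariant under $(u,p)(t)\mapsto(u,-p)(-t)$.
\end{Proposition}

\begin{proof}
\emph{Step 1. Stability.} Suppose that $\mu\partial_tu=\eta-G$ and $d\eta=(-Au+F)dt+\Sigma\,dw$. Apply It\^o's formula to $\mu\ip{u,e_j}^2+\alpha_j^{-1}\ip{\eta,e_j}^2$ and sum over $j$. For every $\mu\ge0$ this gives
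\begin{equation}\label{energy}
d\|X\|_\cH^2=\big(-2\ip{u,G}+2\ip{\eta,F}_{-1}+\|\Sigma\|^2_{\cL_2(H,H^{-1})}\big)dt+2\ip{\eta,\Sigma\,dw}_{-1}.
\end{equation}
Say that $X$ has \emph{defect} $\mathsf r\in H\times H^{-1}\times\cL_2(H,H^{-1})$ if \eqref{sys} holds with the components of $\mathsf r$ added to $g(u)$, $V'(u)$ and $\sqrt{2\e\gamma(u)}$. We apply \eqref{energy} to the difference of two such processes. We use $g'\ge\gamma_0$ and the Lipschitz continuity of $\sqrt\gamma$, and estimate $V'(u)-V'(u')$ in $L^1$. For small $\e$,
\[d\|X-X'\|_\cH^2+\gamma_0\|u-u'\|^2dt\le\big(K\|X-X'\|_\cH^2+C|\mathsf r-\mathsf r'|^2\big)dt+dM,\]
where $M$ is a local martingale and $K=C(1+\|u\|_{L^{2\theta}}^{2\theta}+\|u'\|_{L^{2\theta}}^{2\theta})$. Set
\[d_t(X,X')^2=\sup_{s\le t}\|X(s)-X'(s)\|_\cH^2+\int_0^t\|u-u'\|^2ds .\]
Multiplying by $\exp(-\int K)$ and using Lenglart's inequality, we see that $d_t\to0$ in probability whenever the initial distance and $\int_0^t|\mathsf r-\mathsf r'|^2ds$ tend to zero in probability and $\int_0^tK\,ds$ is tight. In particular pathwise uniqueness holds.

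\emph{Step 2. The Galerkin system.} For $\mu>0$, apply $\pi_N$ to the right-hand sides of \eqref{sys}. In the variables $(u,p)\in H_N^2$ this is the Langevin diffusion with generator $\cL_N=\mu^{-1/2}\sT+\mu^{-1}\sO$, where
\[\sT=p\cdot\nabla_u-\nabla S\cdot\nabla_p,\qquad\sO=\e\,\mathrm{tr}(\gamma_N\nabla_p^2)-\gamma_Np\cdot\nabla_p,\qquad\gamma_N=\pi_N\gamma(u)\pi_N .\]
It does not explode, since $\cL_N\sH$ is bounded above, and it leaves $\nu^N$ invariant. In $L^2(\nu^N)$ the operator $\sT$ is antisymmetric and $\sO$ is symmetric, so time reversal amounts to $p\mapsto-p$.

The space $C_c^\infty$ is a core for $\cL_N$. Indeed, a function $F$ orthogonal to $(1-\cL_N)C_c^\infty$ is smooth by H\"ormander's theorem. Test its equation against $\chi_R^2F$, where $\chi_R=\chi(\sH/R)$ is a cutoff. Since $\sT\chi_R=0$, we get $\int\chi_R^2F^2d\nu^N\le\e\gamma_1\mu^{-1}\int F^2|\nabla_p\chi_R|^2d\nu^N\to0$, and so $F=0$.

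\emph{Step 3. The limit.} Couple initial data with laws $\nu^N$ so that they converge almost surely. The defects of the stationary Galerkin solutions are obtained by applying $\pi_N-1$ to $g(u^N)$, $V'(u^N)$ and $\sqrt{2\e\gamma(u^N)}$. They tend to zero in mean square, by \eqref{tail} and the convergence $\nu^N\to\nu$. By Step 1 the solutions converge in probability for $d_t$, and by \eqref{tail} the limit solves \eqref{sys}.

For $\mu=0$ we use the Galerkin system with mass $\mu_N=N^{-2}$. It solves the system with zero mass up to the additional defect $\sqrt{\mu_N}\,p^N$, whose mean square is $\e\mu_NN\to0$.

By pathwise uniqueness the limit is a measurable function of $X(0)$ and $w$, which gives the Markov property. Invariance and time reversal pass to the limit.
\end{proof}

The convergence in Step 3 is uniform in $\mu$. Choosing $N\approx\mu^{-1/2}$ therefore shows that, for fixed $\e$ and these initial data, \eqref{heat} is the small-mass limit of \eqref{wave} on bounded time intervals.

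We denote by $P_t$ the transition semigroup on $L^2(\nu)$, and by $\|\cdot\|_\nu$ and $\ip{\cdot,\cdot}_\nu$ the norm and inner product of this space. A \emph{cylinder function} is $F(X)=f(\ip{\sqrt\mu u,\varphi_i},\ip{\eta,\varphi_i};\,i\le n)$, with $f\in C_b^\infty$ and $\varphi_i\in H^2$. By It\^o's formula,
\begin{equation}\label{ito}
F(X(t))=F(X(0))+\int_0^t\cL F(X(s))\,ds+M(t),\qquad\ip M_t=2\int_0^t\Gamma(F)(X(s))\,ds,
\end{equation}
where $\Gamma(F)=\e\|\sqrt{\gamma(u)}D_\eta F\|^2$. Since $\partial_t(\sqrt\mu u)=p$, no negative power of $\mu$ appears:
\begin{equation}\label{Lbound}
|\cL F|+\Gamma(F)^{1/2}\le C\big(|\nabla f|+|\nabla^2f|\big)\big(1+\|u\|_\infty^\theta+\|p\|_{-1}\big).
\end{equation}
Two disjoint compact subsets of $\cH$ have disjoint projections on the first $n$ modes if $n$ is large. Hence they are \emph{separated} by a cylinder function with values in $[0,1]$, equal to $1$ near the first set and to $0$ near the second. This remains true if we add to the second set finitely many closed balls disjoint from the first.

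\section{Relaxation inside the wells}\label{secmix}

Let $E$ be the orthogonal projection onto the span of the functions $1_{B_b}(u)$, $b\in\cM$, in $L^2(\nu)$ or in $L^2(\nu^N)$. Let $\sD=-\e\Delta+\nabla S\cdot\nabla$ on $H_N$; it is essentially self-adjoint on $C_c^\infty$. In finite dimension, $\|\cdot\|_\nu$ and $\ip{\cdot,\cdot}_\nu$ refer to $\nu^N$.

\begin{Lemma}\label{poinc}
For every $\delta>0$ there is $C_\delta$ such that, for $\e$ and $1/N$ small and $f\in C_c^\infty(H_N)$,
\[\|(1-E)f\|_\nu^2\le\delta\|f\|_\nu^2+C_\delta\ip{\sD f,f}_\nu .\]
\end{Lemma}

\begin{proof}
Take a sequence with $\e\to0$, $N\to\infty$, $\|f\|_\nu=1$ and $\ip{\sD f,f}_\nu=\e\int|\nabla f|^2d\nu^N\to0$. It suffices to show that $\|(1-E)f\|_\nu\to0$.

Let $\rho=f^2\nu^N$, and let $\tilde\nu$ be the measure $\nu^N$ for the convex potential $V_0$. By the Bakry--\'Emery inequality and the boundedness of $V_1'$, the entropy of $\rho$ relative to $\tilde\nu$ is at most $C\e(\int|\nabla f|^2d\nu^N+\e^{-2})\le C/\e$. The entropy inequality and \eqref{tail} for $\tilde\nu$ give $\int\Psi\,d\rho\le C$. Along a subsequence, $\rho$ therefore converges weakly on $C_0$ to some $\rho_\infty$, and $\int|V''(u)|\,dx$ is uniformly integrable.

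For $\varphi\in H_N$, expanding $\int(2\e\partial_\varphi f-f\partial_\varphi S)^2d\nu^N\ge0$ and integrating by parts gives
\begin{equation}\label{onedim}
\int f^2\big[(\partial_\varphi S)^2-2\e\,\partial_\varphi^2S\big]d\nu^N\le4\e^2\int(\partial_\varphi f)^2d\nu^N .
\end{equation}
Taking $\varphi=e_j$, we see that $\rho_\infty$ is carried by the critical points. Let $z\notin\cM$ be one of them, and choose $\varphi\in\bigcup_nH_n$ with $\partial_\varphi^2S(z)<0$. Apply \eqref{onedim} to $\chi f$, where $\chi$ is a smooth cutoff on $H$ isolating $z$ among the critical points, and divide by $\e$. In the limit, $-\partial_\varphi^2S(z)\rho_\infty(\{z\})\le0$.

Thus $\rho(\bigcup_bB_b)\to1$. On the convex set $B_b\cap H_N$ the function $S$ is uniformly convex, so the Poincar\'e inequality gives $\|1_{B_b}(1-E)f\|_\nu^2\le C\ip{\sD f,f}_\nu\to0$.
\end{proof}

\begin{Proposition}\label{mix}
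For every $\delta>0$ there is $T>0$ such that $\|P_T-E\|\le\delta$ in operator norm, for small $\e$. Moreover, if $f_b=1_{B_b}/\|1_{B_b}\|_\nu$, then
\begin{equation}\label{stay}
\sup_{t\le T}\big(\|P_tf_b-f_b\|_\nu+\|P_t^*f_b-f_b\|_\nu\big)\to0,\qquad b\in\cM .
\end{equation}
\end{Proposition}

\begin{proof}
\emph{Step 1.} We show that for every $\delta>0$ and small $\e$,
\begin{equation}\label{avg}
\int_0^T\|(1-E)P_tF\|_\nu^2\,dt\le(\delta T+C_\delta)\|F\|_\nu^2,\qquad T>0 .
\end{equation}
Consider first the Galerkin system. Let $\Pi$ denote integration in $p$, and $F^\perp=F-\Pi F$. For $f\in C_c^\infty(H_N)$, Gaussian integration and Bochner's formula give
\begin{gather*}
\|\sT f\|_\nu^2=\ip{\sD f,f}_\nu,\qquad\Pi\sT^2f=-\sD f,\qquad\sO\sT f=-\gamma_Np\cdot\nabla f,\\
\|(\sT^2f)^\perp\|_\nu^2=2\e^2\int|\nabla^2f|^2d\nu^N\le2\|\sD f\|_\nu^2+2\kappa_0\ip{\sD f,f}_\nu .
\end{gather*}
These relations extend to the domain of $\sD$. Put $\sB=\sT(1+\sD)^{-1}\Pi$. Since $\sD\Pi=(\sT\Pi)^*\sT\Pi$, both $\sB$ and $\sB\sT$ have norm at most $1$. For $F\in C_c^\infty(H_N^2)$ let $f=(1+\sD)^{-1}\Pi F$ and $I(F)=\ip{\sD f,f}_\nu+\|\sD f\|_\nu^2$. Using $\Pi\sO=0$, $\Pi\sT\Pi=0$ and the Gaussian Poincar\'e inequality, we find
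\begin{gather*}
\sqrt\mu\,\ip{\cL_NF,\sB F}_\nu\ge I(F)-C\mu^{-1/2}\|F^\perp\|_\nu I(F)^{1/2},\\
\sqrt\mu\,\ip{F,\sB\cL_NF}_\nu\ge-\|F^\perp\|_\nu^2,\qquad-\ip{\cL_NF,F}_\nu\ge\gamma_0\mu^{-1}\|F^\perp\|_\nu^2 .
\end{gather*}
By the core property these inequalities hold on the domain of $\cL_N$. For large $C$, the quantity $C\|F\|_\nu^2-\sqrt\mu\ip{F,\sB F}_\nu$ therefore decreases along the semigroup at a rate at least $\frac12I(F)+\|F^\perp\|_\nu^2$. The integral of this rate over $t\ge0$ is at most $C\|F\|_\nu^2$.

Now $F=F^\perp+\sD f+f$, and Lemma \ref{poinc} applied to $f$ gives \eqref{avg} for the Galerkin system. For bounded continuous $F$ and $G$, the quantities $\ip{(1-E)P_tF,G}_\nu$ converge as $N\to\infty$, by the proof of Proposition \ref{wp}. Fatou's lemma then gives \eqref{avg}.

\emph{Step 2.} We prove \eqref{stay}. The set $\{\sH\le S(b)\}\setminus\{(b,0)\}$ is compact, and $u\notin\overline{B_b}$ on it. Let the cylinder function $\chi$ separate $\Theta(b,0)$ from the image of this set. Then $\chi-1_{B_b}$ and $\cL\chi$ vanish in a fixed neighbourhood of $\{\sH\le S(b)\}$. By the large deviation principle, \eqref{Lbound} and H\"older's inequality, their norms are $o(\|1_{B_b}\|_\nu)$. Since $\|P_t\chi-\chi\|_\nu\le t\|\cL\chi\|_\nu$, the claim for $P_t$ follows. For the adjoint we use that every contraction $P$ satisfies
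\begin{equation}\label{contr}
\|(1-P^*)f\|_\nu^2\le2\ip{(1-P)f,f}_\nu .
\end{equation}

\emph{Step 3.} By \eqref{avg} we can fix $T$ such that, for each unit vector $F$, some $t\le T$ satisfies $\|(1-E)P_tF\|_\nu\le\delta/2$. By \eqref{stay}, $P_{T-t}EP_t=E+o(1)$ in operator norm. Hence $\|P_TF-EF\|_\nu\le\delta$.
\end{proof}

\section{An approximate martingale}\label{sech}

\subsection{The geometry of the well}

The set $\Sigma=\{S\le S_*\}$ is bounded in $H^1$, so it is compact in $H$ and in $C_0$. Closures are taken in $H$.

\begin{Lemma}\label{geom}
Let $K_+=\overline W$ and $K_-=\overline{\Sigma\setminus K_+}$. Then $K_+\cap K_-=\cZ\neq\emptyset$. Near $z\in\cZ$ we have $\pm\ip{u-z,\phi_z}>0$ on $K_\pm\setminus\{z\}$. Moreover $K_+\cap\cM=\{a\}$, and $a$ is the only minimizer of $S$ on $K_+$.
\end{Lemma}

\begin{proof}
For $u\in H$ the set $C(u)=\{v:S(v)+\frac{\kappa_0}2\|v-u\|^2<S_*\}$ is convex. If it is not empty, it lies in a single component of $\{S<S_*\}$. We write $u\in\Omega_+$ if this component is $W$, and $u\in\Omega_-$ if it is another one. The sets $\Omega_\pm$ are disjoint and open in $H$, and $W\subset\Omega_+$. If $u\in\Sigma$ is not a critical point at level $S_*$, then $C(u)\ne\emptyset$ and $u\in\overline{C(u)}$. Thus $\Sigma\cap\Omega_+\subset K_+$ and $\Omega_-\cap K_+=\emptyset$, and $K_+\cap K_-$ consists of critical points at level $S_*$.

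Let $z$ be a critical point at this level, and let $u=z+y\in\Sigma$ be close to $z$. Taylor's formula gives $\ip{A_zy,y}\le C\|y\|_\infty\|y\|^2$. Hence $\|y\|_1\le C\|y_-\|$, where $y_-$ is the projection on the negative space of $A_z$. If the index is zero, then $z$ is isolated in $\Sigma$ and $z\notin K_+$. Otherwise, for $y\neq0$ put $e=y_-/\|y_-\|$. For a small fixed $t_1$,
\[\frac d{dt}S(u+te)\le-c(\|y_-\|+t)+C(\|y_-\|+t)^2<0,\qquad0\le t\le t_1 .\]
So $u$ lies in the same set $\Omega_\pm$ as $u+t_1e$, and hence as $z+t_1e$. If the index is at least two, the sphere of possible vectors $e$ is connected, and $z\notin K_+\cap K_-$. If the index is one, we obtain the stated description.

A local minimum $b\ne a$ in $\Sigma$ either lies in $\Omega_-$ or is isolated in $\Sigma$, so $b\notin K_+$. A minimizer of $S$ on $K_+$ lies in $W$, so it equals $a$. Finally, if $\cZ$ were empty, $K_+$ would be at a distance $2d>0$ from $K_-\cup(\cM\setminus\{a\})$. The infimum of $S$ over the points at distance $d$ from $K_+$ would exceed $S_*$, contrary to the definition of $S_*$.
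\end{proof}

Set $\hat K_\pm=\{(u,p):\sH(u,p)\le S_*,\ u\in K_\pm\}$. These compact sets meet exactly at the points $(z,0)$, $z\in\cZ$, which we call saddles.

\subsection{The reaction coordinate}

Fix $z\in\cZ$ and $\la=\la_z(\mu)$. Let $\psi$ solve $(A_z+\la\gamma(z)+\mu\la^2)\psi=0$, with $\int\gamma(z)\psi^2dx=1$ and the same sign as $\phi_z$. Both $\la$ and $\psi\in H^2$ are continuous in $\mu\in[0,1]$. We define an affine function of $X$ by
\[\ell=\ip{\psi,\eta-g(z)}+\la\mu\ip{\psi,u-z}.\]
Write $y=u-z$. For $\|y\|_\infty\le1$, system \eqref{sys} and the equation for $\psi$ give
\begin{equation}\label{ell}
\cL\ell=-\ip{A_z\psi,y}+\la\ip{\psi,\eta-g(u)}+O(\|y\|^2)=\la\ell+O(\|y\|^2),\qquad\Gamma(\ell)=\e(1+O(\|y\|)).
\end{equation}
Moreover $\ell=\ell'(y,p)+O(\|y\|^2)$, where $\ell'(y,p)=\ip{(\gamma(z)+\la\mu)\psi,y}+\sqrt\mu\ip{\psi,p}$.

Let $Q(y,p)=\ip{A_zy,y}+\|p\|^2$, a nondegenerate form of index one on $\cH_1$. The vector $\mathbf e=(\psi,-\la\sqrt\mu\,\psi)$ satisfies $\ell'(\mathbf e)=1$ and $Q(\mathbf e,\cdot)=-\la\ell'$. Thus $\ker\ell'$ is the $Q$-orthogonal complement of a negative vector, and $Q$ is coercive on it. Passing from $Q$ to $Q+2\la\ell'^2$ only reverses the sign on $\mathbb R\mathbf e$. Consequently
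\begin{equation}\label{flip}
Q+2\la\ell'^2\ \text{ is coercive on }\cH_1\text{ and has determinant }|\mathfrak d(z)| .
\end{equation}

For small $\kappa>0$ the cone $\{Q\le\kappa\|\cdot\|_{\cH_1}^2\}\setminus\{0\}$ has two opposite components. On it, $|\ell'|\ge c\|\cdot\|_{\cH_1}$ and $\ip{y,\phi_z}\ne0$, and both functionals are positive at $\mathbf e$. The points of $\{\sH\le S_*\}$ near $(z,0)$ belong to this cone. By Lemma \ref{geom} and \eqref{flip},
\begin{equation}\label{sign}
\pm\ell>0\quad\text{and}\quad\sH+\la\ell^2>S_*\qquad\text{on }\hat K_\pm\setminus\{(z,0)\},\text{ near }(z,0).
\end{equation}

\subsection{The function $h$}

\begin{Proposition}\label{quasi}
There is a cylinder function $h$ with values in $[0,1]$ that has the following properties, where $\cE=\int\Gamma(h)\,d\nu$.
\begin{enumerate}
\item For some $r_1>0$ independent of $\mu_*$, $h$ vanishes within distance $r_1$ of $\Theta_\mu(b,0)$, for each $b\in\cM\setminus\{a\}$. Also $h\to1$ uniformly near the image under $\Theta$ of each point of $\hat K_+$ which is not a saddle. Near $\Theta(z,0)$ we have $h=h_z:=\Phi(\ell\sqrt{\la/\e})$, where $\Phi$ is the standard normal distribution function.
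\item $\|h-1_{B_a}\|_\nu^2=o(m)$, $\ \cE=(1+o(1))mk$, $\ \|\cL h\|_\nu^2=O(\e\cE)$ and $\|\Gamma(h)\|_\nu^2=O(\cE)$.
\item Uniformly over measurable $F$ with $0\le F\le1$,
\[\int_{\{h\le1/2\}}h^2F\,d\nu\le\cE\Big(C\max_{z\in\cZ}\big(\E F(z+\sqrt\e\beta,\sqrt\e\xi)\big)^c+o(1)\Big).\]
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Step 1. Construction.} By compactness, there is $r_1>0$ such that $\Theta_\mu(\hat K_+)$ is at distance more than $2r_1$ from $\Theta_\mu(b,0)$, for all $\mu\in[0,1]$ and $b\neq a$. Let $C_+=\Theta(\hat K_+)$. Let $C_-$ be the union of $\Theta(\hat K_-)$ and the closed balls of radius $2r_1$ around the points $\Theta(b,0)$, $b\ne a$. Since $\Theta$ determines $u$, the sets $C_\pm$ meet only at the points $x_z=\Theta(z,0)$, and $(z,0)$ is the only preimage of $x_z$ in $\{\sH\le S_*\}$. For small $\varrho$, \eqref{sign} with $\mu=\mu_*$ therefore holds on the preimage of the ball $B(x_z,2\varrho)$.

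Let $\chi_z$ separate $(C_+\cup C_-)\cap\overline B(x_z,\varrho)$ from $(C_+\cup C_-)\setminus B(x_z,2\varrho)$; we may take these functions with disjoint supports. Let $\chi$ separate $C_+\setminus\bigcup_zB(x_z,\varrho)$ from $C_-\setminus\bigcup_zB(x_z,\varrho)$. Define
\[h=\sum_{z\in\cZ}\chi_zh_z+\Big(1-\sum_{z\in\cZ}\chi_z\Big)\chi .\]
Near a point of $C_+$, $h$ equals $1$ or $1-\chi_z(1-h_z)$. Near a point of $C_-$, it equals $0$ or $\chi_zh_z$. In both cases the second form is needed only in $B(x_z,2\varrho)$. With \eqref{sign}, this proves the first assertion.

\emph{Step 2. Away from the saddles.} The derivatives of $h$ are polynomially bounded in $1/\e$. Near a point of $\{\sH\le S_*\}$ which is not a saddle, these derivatives and $h1_{\{h\le1/2\}}$ either vanish or are bounded by a polynomial in $1/\e$ times $e^{-\la\ell^2/2\e}$. We use \eqref{sign}, \eqref{Lbound}, the large deviation upper bound and a finite covering of $\{\sH\le S_*\}$. They show that the complement of any neighbourhood of the saddles contributes $O(e^{-(S_*+c)/\e})$ to the integrals of $\Gamma(h)$, $\Gamma(h)^2$, $(\cL h)^2$ and $h^21_{\{h\le1/2\}}$. The same covering gives $\|h-1_{B_a}\|_\nu^2=o(m)$, because $\sH>S(a)$ on $\hat K_+\setminus\{(a,0)\}$.

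\emph{Step 3. Near a saddle.} By \eqref{ell} and $\Phi''(x)=-x\Phi'(x)$,
\[\Gamma(h_z)=\frac\la{2\pi}e^{-\la\ell^2/\e}(1+O(\|y\|)),\qquad(\cL h_z)^2\le\frac C\e e^{-\la\ell^2/\e}\big(\|y\|^4+\ell^2\|y\|^2\big).\]
Let $\mathcal N$ be a small neighbourhood of $(z,0)$ in $C_0\times H^{-1}$. The Cameron--Martin formula gives
\[\int_{\mathcal N}Fe^{-\la\ell^2/\e}d\nu=Z_\e^{-1}e^{-S_*/\e}\,\E\big[F(z+\sqrt\e\beta,\sqrt\e\xi)J_\e\big],\]
where $J_\e$ converges almost surely to $J=\exp(-\frac12\int V''(z)\beta^2dx-\la\ell'(\beta,\xi)^2)$, evaluated at $\mu_*$. Also $J_\e\le J\exp(\kappa\|(\beta,\xi)\|_\cH^2)$, where $\kappa$ is as small as we wish if $\mathcal N$ is small. By \eqref{flip}, $J_\e$ is bounded in $L^q$ for some $q>1$, and $\E J=|\mathfrak d(z)|^{-1/2}$. The same computation at $(a,0)$, without $\ell$, gives $m\sim Z_\e^{-1}e^{-S(a)/\e}\mathfrak d(a)^{-1/2}$. This proves the second assertion. The third follows from H\"older's inequality, since $h_z^2\le e^{-\la\ell^2/\e}$ when $\ell\le0$.
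\end{proof}

\section{Proof of Theorem \ref{main1}}\label{seckill}

Let $\si_\delta=\inf\{t:h(X(t))\le\delta\}$. By \eqref{ito} and Doob's inequality,
\begin{equation}\label{osc}
\E_\nu\sup_{s\le t}|h(X(s))-h(X(0))|^2\le C(t+\e t^2)\cE .
\end{equation}
Call a probability measure $\rho$ \emph{admissible} if $\rho\le e^{(S_*-c)/\e}\nu$ for some $c>0$ and $\rho(h\le3/4)\to0$. For example, $\nu_a$ is admissible. Since $\cE=e^{-(S_*+o(1))/\e}$, estimate \eqref{osc} gives
\begin{equation}\label{early}
\PP_\rho(\si_{1/2}\le\e^{-3})\to0\qquad\text{for admissible }\rho .
\end{equation}

Fix $T$ with $\|P_T-E\|\le1/20$. Let $G$ be a Borel set of paths on $[0,T]$ such that, for some $\delta=\delta_\e\to0$,
\begin{equation}\label{G}
G\subset\{\si_\delta\le T\},\qquad\PP_{\nu_b}(G)\to1\quad\text{for }b\in\cM\setminus\{a\}.
\end{equation}
Let $n_G$ be the first $n$ for which the path on $[(n-1)T,nT]$ belongs to $G$, and put $n_0=\lceil\e^{-3/2}\rceil$.

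\begin{Proposition}\label{kill}
There is $\Lambda=1-(1+o(1))Tk$ such that, uniformly over $n\ge n_0$ and subprobability measures $\rho\le e^{C/\e}\nu$,
\[\PP_\rho(n_G>n)=\big(\PP_\rho(n_G>n_0)+o(1)\big)\Lambda^n .\]
If $\rho$ is admissible, then $\PP_\rho(n_G>n)=(1+o(1))\Lambda^n$ uniformly in $n\ge0$.
\end{Proposition}

\begin{proof}
Let $P=P_T$ and $KF(x)=\E_x[F(X(T));G^c]$. Then $\PP_\rho(n_G>n)=\ip{d\rho/d\nu,K^n1}_\nu$.

\emph{Step 1. $K$ is close to a projection of rank one.} Put $\omega(x)=\PP_x(G)$ on $B_a$ and $\omega(x)=\PP_x(G^c)$ elsewhere. Then
\[|KF-1_{B_a}PF|\le\min\big(P|F|,\ (\omega\,PF^2)^{1/2}\big).\]
By \eqref{early} and \eqref{G}, the set $D=\{\omega>1/400\}$ satisfies $\nu_b(D)\to0$ for all $b\in\cM$. Thus $\|1_DE\|\to0$ and $\|1_DP\|\le1/20+o(1)$. It follows that $\|K-f_a\otimes f_a\|\le3/20+o(1)$. With $\hat h=h/\|h\|_\nu$, we get $\|K-\hat h\otimes\hat h\|\le1/5$ for small $\e$.

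\emph{Step 2. The action of $K$ on $h$.} Let $R=\int_0^T|\cL h|(X(t))\,dt$, so that $\E_\nu R^2=O(\e\cE)$. By \eqref{ito},
\[\|(1-P)h\|_\nu^2=o(\cE),\qquad\ip{(1-P)h,h}_\nu=\tfrac12\E_\nu|h(X(T))-h(X(0))|^2=(1+o(1))T\cE .\]
Let $Y=h(X(0))1_{\{\si_\delta\le T\}}$. Optional stopping at $\si_\delta$ gives
\[0\le(P-K)h(x)\le\E_x\big[\delta\wedge Y+R\,;\ \si_\delta\le T\big].\]
Part 3 of Proposition \ref{quasi} shows that $\int_{\{h\le\sqrt\delta\}}h^2d\nu=o(\cE)$. When $h(X(0))>\sqrt\delta$, the variable $Y$ is at most twice the supremum of $|h(X(t))-h(X(0))|$ on $[0,T]$, and $\delta\wedge Y\le\sqrt\delta\,Y$. By \eqref{osc}, $\E_\nu Y^2=O(\cE)$ and $\E_\nu(\delta\wedge Y)^2=o(\cE)$. Hence $\|(P-K)h\|_\nu^2=o(\cE)$ and $\ip{(P-K)h,h}_\nu\le\E_\nu[Y(\delta\wedge Y+R)]=o(\cE)$. Dividing by $\|h\|_\nu^2\sim m$ and using \eqref{contr}, we obtain
\[\ip{(1-K)\hat h,\hat h}_\nu=(1+o(1))Tk,\qquad\|(1-K)\hat h\|_\nu=o(\sqrt k),\qquad\|(1-K^*)\hat h\|_\nu=O(\sqrt k).\]

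\emph{Step 3. The leading eigenvalue.} In the decomposition $\mathbb R\hat h\oplus\hat h^\perp$, the diagonal blocks of $K$ are $1-(1+o(1))Tk$ and an operator of norm at most $1/5$. The off-diagonal blocks have norms $o(\sqrt k)$ and $O(\sqrt k)$. So the resolvent of $K$ is uniformly bounded on the circle of radius $1/2$, and the spectrum outside this circle is one simple real eigenvalue $\Lambda\to1$. The Schur complement formula gives $\Lambda=1-Tk+o(k)$. If $\Pi_\Lambda$ is the spectral projection, then $K^n=\Lambda^n\Pi_\Lambda+O(2^{-n})$. Therefore
\[\PP_\rho(n_G>n)=c_\rho\Lambda^n+O(2^{-n}e^{C/\e}).\]
We identify $c_\rho$ by taking $n=n_0$. The last assertion follows from \eqref{early}.
\end{proof}

Take $r_0$ so small that $h=0$ on the closure of the target set in the definition of $\tau_\mu$, with $2r_0$ in place of $r$. Let $G_+$ be the set of paths that spend at least half of $[0,T]$ in the target set of radius $r/2$. By \eqref{stay} and the concentration of $\nu_b$ at $(b,0)$, the set $G_+$ satisfies \eqref{G}. So does the larger set $G_-=\{\si_\delta\le T\}$, for any $\delta_\e\to0$. Now
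\[T(n_{G_-}-1)\le\si_\delta\le\tau_\mu\le Tn_{G_+},\]
and Theorem \ref{main1} follows from Proposition \ref{kill}. \qed

\medskip
The variables $k\si_\delta\le k\tau_\mu$ have the same limit law. We have therefore also proved that
\begin{equation}\label{sigtau}
k(\tau_\mu-\si_{\delta_\e})\to0\quad\text{in probability, for every sequence }\delta_\e\to0 .
\end{equation}

\section{Proof of Theorem \ref{main2}}\label{secpath}

Now $\gamma\equiv1$ and $\mu\to0$, so that $\psi=\phi_z$ and $k_\mu/k_0\to1$. The symbols $u,X,h,\si_\delta$ refer to zero mass, and $u_\mu,X_\mu,h_\mu,\si^\mu_\delta$ to mass $\mu$. A dot denotes a time derivative. We fix $\delta\in(0,1/6)$ and set
\[\zeta=u_\mu-u,\qquad N=V'(u_\mu)-V'(u),\qquad T_\e=\e^{-2},\qquad\vartheta=\mu+\sqrt\e .\]
A statement holds \emph{with high probability} if, for each $\kappa>0$, its constants can be chosen so that it fails with probability at most $\kappa$ for small $\e$. The terms $o(\cdot)$ are deterministic once these constants are fixed.

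\subsection{A-priori bounds}

Define $\cG_\mu(t)e_j=G_j(t)e_j$, where $G_j$ has Laplace transform $(\mu s^2+s+\alpha_j)^{-1}$. Thus $\cG_0(t)=e^{-tA}$. The energy identity and the value of the transform at $s=\alpha_j$ give
\begin{equation}\label{Gj}
\int_0^\infty G_j^2\,dt=\frac1{2\alpha_j},\qquad\int_0^\infty(G_j-e^{-\alpha_jt})^2dt=\frac\mu{2+\mu\alpha_j}.
\end{equation}
The sum over $j$ of the last expression is $O(\sqrt\mu)$. Multiplication by $e^{ct}$ only changes the friction to $1-2c\mu$ and $\alpha_j$ to $\alpha_j-c+\mu c^2$. Hence a free damped wave with data $(u,p)$ has norm at most $Ce^{-ct}\|(u,p)\|_\cH$ in $H$. For the same reason, in the norm of $L^2(n,n+1;\cL(L^1,H))$,
\begin{equation}\label{ker}
\|\cG_\mu\|\le Ce^{-cn},\qquad\|\cG_\mu-\cG_0\|\le C\mu^{1/8}e^{-cn}.
\end{equation}
Let $Z_\mu(t)=\sqrt2\int_{-\infty}^t\cG_\mu(t-s)\,dw(s)$. Its $j$th mode has variance $1/\alpha_j$, and its spectral density is at most $2/\omega^2$. Therefore
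\begin{equation}\label{incr}
\E|Z_\mu(t,x)-Z_\mu(t',x')|^2\le C\big(|t-t'|^{1/2}+|x-x'|\big).
\end{equation}

\begin{Lemma}\label{apriori}
With probability tending to one, the following holds on $[0,e^{(S_*+1)/\e}]$.
\begin{enumerate}
\item $\|u\|_\infty+\|u_\mu\|_\infty\le C$, and $\|p_\mu\|_{-1}\le C$ outside a set of times of measure $o(1)$.
\item Every subinterval of length $T_\e/8$ contains a time at which $(u_\mu,p_\mu)$ is within $o(1)$ of $\cM\times\{0\}$ in $\cH$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\nu_a\le e^{C/\e}\nu$, it suffices to bound the stationary probability of failure on one interval by $e^{-M/\e}$, with $M$ arbitrarily large.

On $[0,1]$, write $u_\mu$ as the solution of the linear equation with the same data, minus $\cG_\mu*V'(u_\mu)$. For the Gaussian data $\sqrt\e(\beta,\xi)$, the first term has the law of $\sqrt\e Z_\mu$. It is controlled by \eqref{incr} and Gaussian concentration, because the density of $\nu$ has $L^2$ norm at most $e^{C/\e}$. By \eqref{Gj}, the squared $H^1$ norm of the second term is at most $\int_0^1\|V'(u_\mu)\|^2dt$, which is controlled by \eqref{tail}. The same applies to $u$. The bound on $p_\mu$ follows from its Gaussian law and Fubini's theorem.

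Let $D$ be the complement of a neighbourhood of $\cM\times\{0\}$ whose radius tends to zero slowly. Then $\|1_DE\|\to0$, so $\|1_DP_T\|\le1/2$. The stationary process lies in $D$ at $n$ consecutive multiples of $T$ with probability at most $2^{-n}$. This proves the second assertion.
\end{proof}

\subsection{The path before a transition}

Define the \emph{backward noise} $\tilde w_\mu$ by
\begin{equation}\label{back}
2\,du_\mu=\sqrt{2\e}\,(dw+d\tilde w_\mu),
\end{equation}
and define $\tilde w_0$ from $u$ in the same way. The path reversed at time $t$, that is $s\mapsto(u_\mu,-p_\mu)(t-s)$, solves \eqref{sys} with noise $\tilde w_\mu(t-s)-\tilde w_\mu(t)$. For the stationary process this is a Wiener process, by Proposition \ref{wp}. We call \emph{relaxation from $z$} the solution with initial data $(z+\sqrt\e\beta,\sqrt\e\xi)$. The next lemma holds for either mass.

\begin{Lemma}\label{sample}
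Suppose that, for every $z\in\cZ$, the relaxation from $z$ has a given property on $[0,T_\e]$ with high probability. Then with high probability there is a time $t\ge T_\e$ in $[\si_\delta-1,\si_\delta]$ such that $h(X(t))\le2\delta$ and the path reversed at $t$ has the property. This time can be chosen outside any random set of measure $o(1)$.
\end{Lemma}

\begin{proof}
By \eqref{early} and Theorem \ref{main1}, $T_\e+1\le\si_\delta\le s/k$ with probability at least $1-e^{-s}-o(1)$. Consider an interval of length $\kappa<1$. By the Burkholder inequality of order four, the stationary probability that $h(X)$ oscillates on it by more than $\delta/2$ is at most
\[C_\delta\kappa^2\big(\|\Gamma(h)\|_\nu^2+\|\cL h\|_\nu^2\big)\le C_\delta\kappa^2\cE .\]
Recall that $\nu_a\le\nu/m$ and $\cE\sim mk$. Outside a further event of probability $C_\delta s\kappa$, we thus have $\delta\le h(X)\le2\delta$ on $[\si_\delta-\kappa,\si_\delta]$.

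Let $F(u,p)$ be the probability that the solution starting from $(u,-p)$ fails the property. By time reversal, the expected measure of the times $t\in[T_\e,s/k]$ at which $\delta\le h\le2\delta$ and the reversed path fails the property is at most
\[\frac s{km\delta^2}\int_{\{h\le1/2\}}h^2F\,d\nu .\]
By part 3 of Proposition \ref{quasi}, this can be made much smaller than $\kappa$. We choose first $s$, then $\kappa$, and then the constants in the property.
\end{proof}

Fix $z\in\cZ$, and write $\phi=\phi_z$ and $\la=\la_z(0)$. The branch of the unstable manifold of $z$ that enters $W$, run backwards, is a solution of
\[\dot U=AU+V'(U),\qquad e^{\la t}(U(t)-z)\to\phi,\quad e^{\la t}\dot U(t)\to-\la\phi\quad\text{in $H^2$ as }t\to+\infty .\]
We refer to \cite[Chapter 5]{He} for these standard facts. By the maximum principle $\dot U$ has constant sign, so $U$ converges monotonically to a critical point $b\in W$ as $t\to-\infty$. If $A_b$ had a negative eigenvalue, testing against its positive ground state would show that $U$ moves away from $b$ as $t\to-\infty$. Hence $b=a$. The first three time derivatives of $U$ are $O(e^{-\la t})$ in $H^2$ for $t\ge0$, and $O(e^{-c|t|})$ for $t\le0$. Convolutions involving $U$ are taken over $(-\infty,t]$.

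\begin{Lemma}\label{tube}
With high probability there are $z\in\cZ$ and a translation of the time axis after which the following holds. There is $t_*\in[\si_\delta-1,\si_\delta]$ with $c\le\sqrt\e\,e^{\la t_*}\le C$ and $h(X(t_*))\le2\delta$. With $t_0=t_*-T_\e$, we have $\|p_\mu(t_0)\|_{-1}\le C$ and
\begin{equation}\label{tube1}
\|u(t)-U(t)\|_\infty\le C\sqrt\e\,\min\big(1+|t|,\log\tfrac1\e\big),\qquad t_0\le t\le t_* .
\end{equation}
For $t_0+T_\e/8\le t\le t_*$,
\begin{equation}\label{tube2}
\Big\|\int_{t_0}^t(\cG_\mu-\cG_0)(t-s)\big(du(s)+Au(s)\,ds\big)+\mu\,(\cG_0*\ddot U)(t)\Big\|=o(\vartheta).
\end{equation}
Finally, the oscillation of $\tilde w_0$ in $H^{-1}$ on any prescribed bounded interval is $O(1)$.
\end{Lemma}

\begin{proof}
By Lemmas \ref{apriori} and \ref{sample}, it suffices to study the relaxation $\check u$ from $z$, with noise $\check w$. We show that either $h(\check u(s))<\delta$ for some $s\le T_\e$, which cannot happen for a path reversed before $\si_\delta$, or the estimates hold for $u(t)=\check u(t_*-t)$.

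\emph{Step 1. Leaving the saddle.} Let $d\check Z=-A\check Z\,ds+\sqrt2\,d\check w$ with $\check Z(0)=\beta$; this process is stationary. Put $s_\e=\frac1{2\la}\log\frac1\e$ and $\omega(s)=\min(1+|s-s_\e|,\log\frac1\e)$. With high probability, $\|\check Z(s)\|_\infty\le R\min(1+s,\omega(s))$ on $[0,T_\e]$, and the nondegenerate Gaussian variable
\[Y=\ip{\beta,\phi}+\sqrt2\int_0^\infty e^{-\la s}\ip{\phi,d\check w(s)}\]
satisfies $1/R\le|Y|\le R$. Duhamel's formula for $\check u-z-\sqrt\e\check Z$ gives $\|\check u(s)-z\|_\infty\le CR\sqrt\e\,e^{\la s}$, as long as the right-hand side is small. Projecting the equation on $\phi$, we get at time $s_1=s_\e-R'$
\[\ip{\check u(s_1)-z,\phi}=e^{-\la R'}\big(Y+O(R^2e^{-\la R'})+o(1)\big).\]
Fix $R'$ large, depending on $R$. If $Y<0$, then $h(\check u(s_1))\to0$. If $Y>0$, choose $t_*$ such that $U(t_*-s_1)$ is near $z$ and $\ip{U(t_*-s_1)-\check u(s_1),\phi}=0$. Then $|t_*-s_\e|\le C$, and the assertion on the backward noise follows.

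\emph{Step 2. Following $U$.} The remainder $q(s)=\check u(s)-U(t_*-s)-\sqrt\e\check Z(s)$ solves
\[\dot q+Aq=V'(U(t_*-s))-V'(\check u(s)),\qquad\|q(0)\|_1+|\ip{q(s_1),\phi}|\le C\sqrt\e .\]
On $[0,s_1]$ both paths are close to $z$, so $\|\dot q+A_zq\|_\infty\le\kappa\|q\|_\infty+C\sqrt\e\,\omega$ with $\kappa$ small. We integrate the stable component forward from $0$ and the $\phi$-component backward from $s_1$. Since $\omega(s')\le(1+|s-s'|)\omega(s)$, this gives $\|q\|_\infty\le C\sqrt\e\,\omega$. Gronwall's lemma extends the bound until $U$ is close to $a$, and the exponential stability of $a$ extends it up to $T_\e$. This proves \eqref{tube1}. By maximal regularity, $\dot q$ and $Aq$ are $O(\sqrt\e\log\frac1\e)$ in $L^2(I;H)$ on every unit interval $I$.

\emph{Step 3. Proof of \eqref{tube2}.} The integral is defined pathwise, mode by mode, and we split it according to the three parts of $\check u$. Since
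\[(\cG_\mu-\cG_0)*(\dot U+AU)=-\mu\,\cG_\mu*\ddot U,\]
estimate \eqref{ker} shows that $U$ contributes $-\mu\,\cG_0*\ddot U+o(\vartheta)$. By \eqref{ker} again, $q$ contributes $O(\sqrt\e\mu^{1/8}\log\frac1\e)$.

The time reversal of $\check Z$ is a stationary Ornstein--Uhlenbeck process. Its contribution is therefore $\sqrt\e\Delta$, where $\Delta$ is a Wiener integral of $\sqrt2(\cG_\mu-\cG_0)$. By \eqref{Gj} and \eqref{incr},
\[\E\|\Delta(t)\|^2\le C\mu^{1/2},\qquad\E\|\Delta(t)-\Delta(t')\|^2\le C\mu^{1/4}|t-t'|^{1/4}.\]
Kolmogorov's criterion and Gaussian concentration give $\sup\|\Delta\|\le\mu^{1/8}\log\frac1\e$ on an interval of length $T_\e$, with high probability. Finally $\sqrt\e\mu^{1/8}\log\frac1\e=o(\vartheta)$, as one sees by distinguishing $\mu\le\e^{1/4}$ from $\mu>\e^{1/4}$.
\end{proof}

\subsection{The response of the wave equation}

We work on the events of Lemmas \ref{apriori} and \ref{tube}, in the translated time. Put $t_2=t_0+T_\e/2$. Let $\zeta_1$ be the solution of
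\[\dot\zeta_1+A_{U(t)}\zeta_1=-\ddot U\]
that tends to zero as $t\to-\infty$.

We eliminate the noise from the mild form of \eqref{wave} by means of $\sqrt{2\e}\,dw=du+(Au+V'(u))dt$. This gives
\[\zeta(t)=\int_{t_0}^t(\cG_\mu-\cG_0)(t-s)(du+Au\,ds)-\int_{t_0}^t\cG_\mu(t-s)N(s)\,ds+O(e^{-c(t-t_0)}).\]
Write $\zeta=v+f$, where $\dot v+Av=-N$ and $v(t_0)=0$. For $t\ge t_0+T_\e/8$, estimates \eqref{ker} and \eqref{tube2} yield
\begin{equation}\label{f}
\|f(t)+\mu(\cG_0*\ddot U)(t)\|\le o(\vartheta)+o(1)\sup_{t_0\le s\le t}e^{-c(t-s)}\|\zeta(s)\| .
\end{equation}
By Taylor's formula,
\begin{equation}\label{N}
\|N-V''(U)\zeta\|_{L^1}\le C(\|u-U\|+\|\zeta\|)\|\zeta\| .
\end{equation}
The difference of the two variables $\eta$ is $\bar\eta=\zeta+\mu\dot u_\mu$, and $\dot{\bar\eta}=-A\zeta-N$. Thus $\bar\eta-v$ has derivative $-Af$, and its integral over $[t-1,t]$ is $\int_{t-1}^tf\,ds+O(\mu)$. It follows that
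\begin{equation}\label{eta}
\|\bar\eta(t)-v(t)\|_{-2}\le C\mu+C\sup_{[t-1,t]}\|f\| .
\end{equation}

\begin{Lemma}\label{resp}
If $\si_\delta^\mu>t_0+T_\e/4$, then for every fixed $t_3$ we have $\zeta=\mu\zeta_1+o(\vartheta)$ in $H$, uniformly on $[t_2-T_\e/8,t_3]$.
\end{Lemma}

\begin{proof}
By Lemma \ref{apriori}, $(u_\mu,p_\mu)$ is within $o(1)$ of some $(b,0)$ at a time $t_1\in[t_0+T_\e/8,t_0+T_\e/4]$. We must have $b=a$, because $h_\mu$ vanishes near the other minima. Thus $\zeta(t_1)=o(1)$. Since $\zeta$ is bounded, \eqref{f} gives $f=o(1)$, and so $v(t_1)=o(1)$.

Fix $R$ so large that $U$ is close to $a$ on $(-\infty,-R]$. There, by \eqref{N},
\[\|\dot v+A_av\|_{L^1}\le C\|f\|+\kappa\|\zeta\|+C\|\zeta\|^2\]
with $\kappa$ small. The norm of $e^{-tA_a}$ from $L^1$ to $H$ is at most $Ct^{-1/2}e^{-ct}$, so a continuity argument gives $\zeta=o(1)$ on $[t_1,-R]$. The inequality is then linear in $\zeta$ with a small coefficient. Combining it with \eqref{f}, we get
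\[\|\zeta(t)\|\le C\mu+o(\vartheta)+Ce^{-c(t-t_1)},\qquad t_1\le t\le-R .\]
Gronwall's lemma extends this bound up to $t_3$.

Now let $\tilde v=v-\mu(\zeta_1+\cG_0*\ddot U)$. For $t\ge t_1+T_\e/16$, estimates \eqref{f} and \eqref{N} show that $\zeta-\mu\zeta_1=\tilde v+o(\vartheta)$ and that $\dot{\tilde v}+A_U\tilde v=o(\vartheta)$ in $L^1$. The same linear estimate gives $\tilde v=o(\vartheta)$ on the stated interval.
\end{proof}

\subsection{The case $\mu\ll\sqrt\e$}

We show that
\begin{equation}\label{goal1}
\PP(\si^\mu_{3\delta}\le\si_\delta)\to1 .
\end{equation}
We may assume the hypothesis of Lemma \ref{resp}, since otherwise the inequality is clear. Let $M(t)=\sup_{[t_2,t]}\|\zeta\|$ and fix a large $t_3$. Then $M(t_3)=o(\sqrt\e)$. Consider $t\in[t_3,t_*]$ with $M(t)\le\sqrt\e$. By \eqref{f}, $\|f(t)\|\le o(\sqrt\e)+o(1)M(t)$.

\emph{Step 1. The unstable direction.} Since $\ddot U=A_U\dot U$,
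\[\frac d{dt}\ip{\dot U,\bar\eta}=\mu\ip{\ddot U,\dot u_\mu}-\ip{\dot U,N-V''(U)\zeta}.\]
The leading part of the first term is an exact derivative:
\[\int_{t_2}^t\ip{\ddot U,\dot u_\mu}\,ds=\Big[\tfrac12\|\dot U\|^2+\ip{\ddot U,u_\mu-U}\Big]_{t_2}^t-\int_{t_2}^t\ip{\dddot U,u_\mu-U}\,ds=O(e^{-\la t}+\sqrt\e).\]
Here we used \eqref{tube1}; all boundary terms at $t_2$ are $O(e^{-cT_\e})$. We now use \eqref{N}, \eqref{tube1} and $\sqrt\e\,e^{\la t}\le C$ to obtain
\[e^{\la t}|\ip{\dot U(t),\bar\eta(t)}|\le C\mu+o(\sqrt\e)+C\int_{t_3}^te^{-cs}M(s)\,ds .\]
The vector $e^{\la t}\dot U(t)$ is close to $-\la\phi$ in $H^2$. By \eqref{eta} and $\mu=o(\sqrt\e)$,
\[|\ip{v(t),\phi}|\le o(\sqrt\e)+\kappa M(t)+C\int_{t_3}^te^{-cs}M(s)\,ds,\]
where $\kappa$ is small if $t_3$ is large.

\emph{Step 2. The stable directions.} For $t\ge t_3$ we have $\|\dot v+A_zv\|_{L^1}\le o(\sqrt\e)+\kappa M(t)$. Since $A_z$ is positive on $\phi^\perp$, the component of $v(t)$ in $\phi^\perp$ is at most $o(\sqrt\e)+C\kappa M(t)$.

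\emph{Step 3. Conclusion.} Adding the two bounds gives $M(t)\le o(\sqrt\e)+C\int_{t_3}^te^{-cs}M(s)\,ds$. The kernel is integrable, so $M(t)=o(\sqrt\e)$, and by continuity this holds up to $t_*$. By \eqref{eta}, $\|\bar\eta(t_*)\|_{-2}=o(\sqrt\e)$. At time $t_*$ the finitely many coordinates on which $h_\mu$ depends are thus close to those of the saddle, and the two reaction coordinates $\ell$ differ by $o(\sqrt\e)$. Hence $h_\mu(X_\mu(t_*))=h(X(t_*))+o(1)\le3\delta$, which proves \eqref{goal1}.

Statement \eqref{goal1} remains true when $\delta\to0$ slowly enough. By \eqref{sigtau}, $k(\tau_\mu-\tau_0)^+\to0$ in probability. Since $k\tau_\mu$ and $k\tau_0$ have the same limit law, $k(\tau_\mu-\tau_0)\to0$ in probability. This proves the first part of Theorem \ref{main2}.

\subsection{The case $\mu\gg\sqrt\e$}

\emph{Step 1. The transitions are not simultaneous.} We show that
\begin{equation}\label{goal2}
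\PP\big(|\si_\delta^\mu-\si_\delta|\le T_\e/4\big)\to0 .
\end{equation}
The function $\zeta_1$ vanishes at $-\infty$ and is not identically zero. Choose $t'<t''$ with $\zeta_1(t')\ne\zeta_1(t'')$. Since $S(U(t))$ is strictly increasing, there is $\varrho>0$ such that $\|U(t+1)-U(t)\|_{-1}\ge2\varrho$ for $t\in[t'',t''+1]$. We take $\varrho$ and a number $K\ge t''-t'+1$ that serve for all $z\in\cZ$.

For a path $\check u$ on $[0,T_\e]$, call an integer $n\in[1,T_\e/2]$ \emph{active} if $\|\check u(n)-\check u(n-1)\|_{-1}\ge\varrho$. By \eqref{back}, each active integer requires an increment of size at least $c\varrho/\sqrt\e$ of the forward or the backward noise. For the stationary process with mass $\mu$, the probability of having $2J$ active integers is therefore at most $2(CT_\e e^{-c\varrho^2/\e})^J$. Outside an event of small probability, the initial law of a relaxation has density at most $e^{C/\e}$ with respect to $\nu$. So with high probability a relaxation has a bounded number of active integers. They are stopping times, and hence with high probability its noise has oscillation $O(1)$ in $H^{-1}$ on $[n,n+K]$, for every active $n$. Let $t_\mu\in[\si_\delta^\mu-1,\si_\delta^\mu]$ be the time that Lemma \ref{sample} provides for this property and mass $\mu$.

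Suppose that $|\si_\delta^\mu-\si_\delta|\le T_\e/4$, and apply Lemma \ref{resp} with $t_3=t''+3$. On $[t_2,t_3]$ we have $u_\mu=U+o(1)$, and $h_\mu(X_\mu)\to1$ by \eqref{eta} and Proposition \ref{quasi}. Since $\si_\delta^\mu>t_2$, it follows that $\si_\delta^\mu>t_3$. There is thus an integer $n\in[1,T_\e/2]$ with $t_\mu-n\in[t'',t''+1]$, and it is active for the path reversed at $t_\mu$. So $\tilde w_\mu$ has oscillation $O(1)$ on $[t',t'']$. The same holds for $\tilde w_0$, by Lemma \ref{tube}. Subtracting the two identities \eqref{back}, in which $w$ cancels, we get
\[\|\zeta(t'')-\zeta(t')\|_{-1}=O(\sqrt\e).\]
But this norm is at least $c\mu$ by Lemma \ref{resp}. The contradiction proves \eqref{goal2}.

\emph{Step 2. Independence.} Let $\delta\to0$ so slowly that \eqref{goal2} still holds. Let $(T_1,T_2)$ be a limit in law of $(k\si_\delta,k\si_\delta^\mu)$ along a subsequence. Both marginals are exponential. Both processes are Markov with respect to the common filtration, and we apply Proposition \ref{kill} with $G=G_-$ twice.

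First, let $\rho$ be the law of $X$ at the first multiple of $T$ after $\si_\delta^\mu$, on the event that $\si^\mu_\delta\le s/k$ and that $\si_\delta$ has not yet occurred. There are at most $e^{C/\e}$ possible multiples, so $\rho\le e^{C/\e}\nu$. We obtain
\[\PP\big(\si_\delta^\mu\le s/k,\ \ T_\e/4<\si_\delta-\si_\delta^\mu\le\kappa/k\big)\le\kappa+o(1).\]
The same holds with the two processes exchanged. Together with \eqref{goal2}, this gives $\PP(T_1=T_2)=0$.

Next, let $\rho$ be the law of $X$ at the multiple of $T$ nearest to $s/k$, on the event that neither time has yet occurred. With $F(s)=\PP(T_1\wedge T_2>s)$, we obtain for $s\le t$
\[\PP(T_1>t,\ T_2>s)=F(s)e^{-(t-s)},\]
and the same with $T_1$ and $T_2$ exchanged. Hence
\[\PP\big(T_1,T_2\in(s,t]\big)=F(t)-F(s)+2F(s)\big(1-e^{-(t-s)}\big).\]
Sum this over a partition of $[0,t]$ and let the mesh tend to zero. Since $\PP(T_1=T_2)=0$, we find $F(t)-1+2\int_0^tF(s)\,ds=0$. So $F(t)=e^{-2t}$ and $\PP(T_1>t,T_2>s)=e^{-s-t}$. In view of \eqref{sigtau}, the proof of Theorem \ref{main2} is complete. \qed

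\appendix
\section{Deterministic initial data}\label{app}

We compare a solution with deterministic data to a chain of solutions whose data have densities with respect to $\nu$. The argument combines a coupling by Girsanov's theorem, as in \cite{Ha}, with bounds inherited from an invariant measure, as in \cite{Bou}.

\begin{Theorem}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3} with $\theta\le3$, and fix $\kappa>0$. For small $\e$, system \eqref{sys} has a unique global solution for every $\mu\in[0,1]$ and every initial condition $(u^\circ,p^\circ)\in\cH_1$ with $u^\circ\in W$ and $\sH(u^\circ,p^\circ)\le S_*-\kappa$. The conclusion of Theorem \ref{main1} holds uniformly over these initial conditions.
\end{Theorem}

\begin{proof}
\emph{Step 1. Random approximations of the data.} For dyadic $M\ge2$, let $\rho_M$ be the law of $(u^\circ,p^\circ)+\sqrt\e(\beta,\xi)$ conditioned on
\[\|\beta\|_\infty+M^{1/2}(\|\beta\|+\|\xi\|_{-1})+M\|\beta\|_{-1}\le C,\qquad\ip{(u^\circ,p^\circ),(\beta,\xi)}_{\cH_1}\le0 .\]
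This event has probability at least $e^{-CM}$. Indeed, the modes above $M$ satisfy the first bound with probability at least $1/2$. For $j\le M$ it suffices that the normalized Gaussian coefficients have modulus at most $(j/M)^2$. By symmetry, the last condition costs at most a factor $1/2$.

Thus $\rho_M\le e^{CM}\rho_2$. The Cameron--Martin formula gives $\rho_2\le e^{(S_*-\kappa/2)/\e}\nu$, so $\rho_M$ is admissible for each fixed $M$. Expanding $g$ to first order at $u^\circ$, with the remainder estimated in $L^1$, we see that $\rho_M$-almost surely
\[\|X-\Theta_\mu(u^\circ,p^\circ)\|_\cH^2\le C\e(\mu M^{-1}+M^{-2}).\]

\emph{Step 2. The chain.} Fix dyadic $N\le N'$ and $t\le N^2e^{(S_*+1)/\e}$. Let $X=X^{N'}$ solve \eqref{sys} with initial law $\rho_{N'}$. For $N\le M<N'$, let $X^M$ have initial law $\rho_M$ and solve \eqref{sys} with the same noise, but with $V'(u^M)$ replaced by the given process $V'(u)$. This equation has Lipschitz coefficients. It is solved in mild form for $\mu>0$ \cite[Chapter 7]{DZ}, and by monotonicity in $H\subset H^{-1}\subset H^{-2}$ for $\mu=0$ \cite[Chapter 4]{LR}. A localized Girsanov transformation and Proposition \ref{wp} for $V=0$ show that $u^M\in L^{2\theta}_{\rm loc}$.

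Let $Y(s)=\|X^M(s)-X(s)\|_\cH^2+\gamma_0\int_0^s\|u^M-u\|^2$. By \eqref{energy}, the drift of $Y$ is at most $-\frac{\gamma_0}2\|u^M-u\|^2$, and its quadratic variation grows at a rate at most $C\e Y\|u^M-u\|^2$. So $Y^{c/\e}$ is a supermartingale. Outside an event of probability $2N^{-c/\e}$ we therefore have, for all $M$,
\begin{equation}\label{A1}
d_t(X^M,X)^2\le C\e M^{1/20}(\mu M^{-1}+M^{-2}).
\end{equation}

Put $R_M=1+\e M$ and $F_M=V'(u^M)-V'(u)$. Let $\si\le t$ be the first time at which $\int_0^\si\|F_M\|^2ds=R_M$ for some $M$, with $\si=t$ if there is none. Up to $\si$, the process $X^M$ solves \eqref{sys} with noise $w+\int_0^{\cdot\wedge\si}F_M(2\e\gamma(u^M))^{-1/2}ds$. This is a Wiener process under a measure $\QQ$ with $\E_\QQ(d\PP/d\QQ)^2\le e^{CR_M/\e}$. Both $t$ and $d\rho_M/d\nu$ are at most $e^{CR_M/\e}$. For large $C_1$, estimate \eqref{tail} and the inequalities of Markov and Cauchy--Schwarz then give
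\begin{equation}\label{A2}
\int_0^\si\Psi(u^M)^\theta\,1_{\{\Psi(u^M)>C_1R_M\}}\,ds\le e^{-R_M/\e},
\end{equation}
outside an event of probability $e^{-R_M/\e}$. Altogether, \eqref{A1} and \eqref{A2} hold for all $M$ with probability at least $1-CN^{-c/\e}-Ce^{-N-1/\e}=:1-p_N$.

\emph{Step 3. On this event $\si=t$.} If $\theta>1$, we have $\|v\|_\infty^{\theta+5}\le C\|v\|_{L^{\theta+1}}^{\theta+1}\|v\|_{C^{1/4}}^4$ for $v\in C_0$. Since $\theta\le3$, the bound $\Psi(u^M)\le C_1R_M$ implies $\|u^M\|_\infty^{2\theta-2}\le CR_M^{3/2}$.

Let $y=u^{2M}-u^M$, and consider the times at which the bound on $\Psi$ holds for both $M$ and $2M$. If $\mu M\le1$, then $\|y\|_\infty^{2\theta-2}\le CM^{3/2}$ and $\int_0^t\|y\|^2\le C\e M^{-39/20}$. If $\mu M>1$, then \eqref{A1} gives $\sup\|y\|^2+\int_0^t\|y\|^2\le C\e M^{-19/20}$, and
\[\|y\|_\infty^4\le C\|y\|^{4/3}\|y\|_{C^{1/4}}^{8/3}\le CM^{7/10}.\]
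Using \eqref{A2} at the remaining times, we get $\int_0^\si\|y\|_{L^{2\theta}}^{2\theta}ds\le C\e M^{-1/4}$ in both cases. Summing over the chain gives the same bound for $u-u^M$. Now
\[|F_M|^2\le C|u-u^M|^2(1+|u^M|^{2\theta-2})+C|u-u^M|^{2\theta},\]
and so
\begin{equation}\label{A3}
\int_0^\si\|F_M\|^2ds\le C\e M^{-19/20}R_M^{3/2}+C\e M^{-1/4}\le C\e R_MM^{-1/4}.
\end{equation}
For small $\e$ this is less than $R_M$, so $\si=t$.

\emph{Step 4. Conclusion.} For fixed $\e$ and $t$, the bounds above show that $\int_0^t\|u\|_{L^{2\theta}}^{2\theta}ds$ is tight as $N'\to\infty$. By Step 1 of Proposition \ref{wp}, the solutions converge to the unique solution $X^\circ$ with data $(u^\circ,p^\circ)$.

Repeat the change of measure for $M=N$, now stopping when the cost exceeds the right-hand side of \eqref{A3}. For large $N'$ we obtain a measure $\QQ$ and a process $\hat X$, which under $\QQ$ solves \eqref{sys} with initial law $\rho_N$, such that
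\[\E_\QQ(d\PP/d\QQ)^2\le\exp(CR_NN^{-1/4}),\qquad\PP\big(d_t(X^\circ,\hat X)>C\sqrt\e\big)\le2p_N .\]
When the two paths are this close, the transition time of $X^\circ$ lies between $T(n_{G_-}-1)$ and $Tn_{G_+}$ computed for $\hat X$, as far as times before $t-T$ are concerned. We apply Proposition \ref{kill} to $\rho_N$, let $\e\to0$, and then let $N\to\infty$. This gives $\PP(k\tau_\mu>s)\to e^{-s}$.

For large $s$ we choose $N\asymp\sqrt s$ instead, and use $\rho_N\le e^{CN}\rho_2$ with the Cauchy--Schwarz inequality. We get
\[\PP(k\tau_\mu>s)\le2p_N+Ce^{C\sqrt s-s/4}.\]
Thus every power of $k\tau_\mu$ is uniformly integrable as $\e\to0$, and the moments converge.
\end{proof}

\end{document}
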